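\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper, total={6.6in, 9.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cd}{cd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
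\numberwithin{equation}{section}

\title{Sums of squares of power series over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove that, for $n \geq 3$, every sum of squares in $\Q((x_1,\dots,x_n))$ is a sum of $2^n$ squares, and likewise over any number field.
  This bound is predicted by a conjecture of Hu and was known for $n=3$.
  It comes from a general estimate for the levels and Pythagoras numbers of fields obtained by repeatedly forming function fields and fraction fields of Henselian local domains.
  The estimate extends a theorem of Benoist to rings which need not be excellent and to residue fields whose virtual cohomological dimension may be infinite.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

The \emph{Pythagoras number} $p(K)$ of a field $K$ is the least integer $p$ such that every sum of squares in $K$ is a sum of $p$ squares, or $\infty$ if there is none.
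The field $K$ is \emph{nonreal} if $-1$ is a sum of squares, and \emph{real} otherwise.
In the first case, the least number of squares needed is the \emph{level} $s(K)$.

Bounds for these invariants are quantitative forms of Hilbert's seventeenth problem.
Pfister \cite{pfister} proved that $p(\R(x_1,\dots,x_d)) \leq 2^d$.
Over a number field $k$, one has $p(k(x_1,\dots,x_d)) \leq 2^{d+1}$ for $d \geq 2$.
Colliot-Thélène and Jannsen \cite{ctj} reduced this to the Milnor conjecture and to Kato's higher-dimensional version of the local-global principle for Brauer groups, and the proof was completed in \cite{voevodsky} and \cite[Corollary~0.7]{jannsen}.

The local problem concerns the fraction field $k((x_1,\dots,x_n))$ of $k[[x_1,\dots,x_n]]$, and goes back to Choi, Dai, Lam and Reznick \cite{cdlr}.
This field is expected to behave like a rational function field in one variable fewer.
Hu \cite[Conjecture~5.4]{hu15} conjectured that its Pythagoras number is the supremum of the numbers $p(k'(x_1,\dots,x_{n-1}))$ over the finite extensions $k'/k$.
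For results in low dimension, see \cite{cdlr,bgvg,hu15,hu17,bdgmz}.

The closest predecessor of this article is the work of Benoist \cite{benoist}, which applies in all dimensions.
If $k$ is real and $k(\sqrt{-1})$ has cohomological $2$-dimension at most $\delta$, he shows that
\begin{equation}
  \label{eqn:benoist}
  p\big(k((x_1,\dots,x_n))\big) \leq 2^{n+\delta-1}.
\end{equation}
For $k = \R$, this is the bound $2^{n-1}$ conjectured in \cite{cdlr}.
For $k = \Q$, it is $2^{n+1}$, which is twice the bound that Hu's conjecture and Jannsen's theorem predict together.

\subsection{Focus of this work}

Our starting point is that prediction, which is stated in the introduction of \cite{benoist}.

\begin{conjecture}
  \label{conj:main}
  For all $n \geq 3$, we have $p\big(\Q((x_1,\dots,x_n))\big) \leq 2^n$.
\end{conjecture}

The case $n=3$ is due to Hu \cite[Corollary~4.7]{hu17}.
To our knowledge, no other case was known.

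\subsubsection{Power series over number fields.}

We prove Conjecture~\ref{conj:main}, over all number fields.

\begin{theorem}
  \label{thm:intro}
  Let $k$ be a number field and let $n \geq 3$.
  Every sum of squares in $k((x_1,\dots,x_n))$ is a sum of $2^n$ squares, and every nonreal finite extension of this field has level at most $2^n$.
\end{theorem}

The first assertion fails for $n=2$, as $p(\Q((x_1,x_2))) = 5$ by \cite[Theorem~1.1]{hu15} and \cite{pourchet}.
We prove upper bounds only.
In particular, we do not establish the exact formula conjectured by Hu, and we do not claim that $2^n$ is optimal.

\subsubsection{Towers of Henselian fields.}

Theorem~\ref{thm:intro} is a case of Theorem~\ref{thm:main}, which treats fields reached from a base field in finitely many steps.
An extension of transcendence degree $r$ multiplies our bounds by $2^r$.
Passing from the residue field of an $n$-dimensional Noetherian Henselian local domain to its fraction field multiplies them by $2^{n-1}$, and a Henselian valuation of any rank leaves them unchanged.
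For example,
\begin{equation}
  \label{eqn:examples}
  p\big(k((t_1))\cdots((t_r))((x_1,\dots,x_n))\big)
  \leq
  \begin{cases}
    2^{n-1} & \text{if } k = \R \text{ and } n \geq 2, \\
    2^{n} & \text{if } k = \Q \text{ and } n \geq 3,
  \end{cases}
\end{equation}
whereas \eqref{eqn:benoist} gives $2^{n+r-1}$ and $2^{n+r+1}$.
It is suggested in \cite{benoist} that results in high dimension require control of the cohomological dimension of the residue field.
Our theorem needs no such control along Henselian valuations.
In Section~\ref{sn:general}, we also allow base fields which are constrained only through their sums of squares and their orderings.

\subsubsection{Strategy.}

As in \cite{benoist}, we bound the level by showing that a power of the class of $-1$ vanishes in étale cohomology, and the vanishing originates on an affine open subset of a special fiber.
Benoist transports it to the generic point using resolution of singularities, a Bertini theorem and a theorem of Saito and Sato \cite{saitosato}.
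We instead record it as membership in an ideal of the cohomology ring of the whole projective fiber, generated by transfers of Gysin images (Section~\ref{sn:gysin}).
Membership lifts by proper base change, whatever the sing:ularities, so the argument can be iterated.

The ideal is stable under transfers, and this is what gains a factor of $2$ over number fields.
The relation that holds over the real algebraic numbers is defined over some real number field.
We multiply it by the class of an element of negative norm and transfer it to $\Q$.
This raises the degree by one, whereas the cohomological dimension would raise it by two.
Apart from weak approximation, the only arithmetic input is Lagrange's four-square theorem, so we do not use Jannsen's Hasse principle.

\subsection{Preliminaries and notation}

All rings and schemes are over $\Q$.
For a scheme $Y$, we write $H^j(Y)$ for the étale cohomology group $H^j(Y,\Z/2\Z)$, and $H^*(Y)$ for the direct sum of these groups.
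A unit $a$ on $Y$ has a Kummer class $(a) \in H^1(Y)$, and we set $\omega \coloneqq (-1)$.
A finite étale morphism $Y' \to Y$ has a transfer map $\tr : H^*(Y') \to H^*(Y)$.
It is $H^*(Y)$-linear, commutes with base change, and sends the Kummer class of a unit to that of its norm.

Sums of squares are detected by cohomology, by \cite[Corollary~7.4]{voevodsky} and \cite[Corollary~3.3]{elmanlam}; see \cite[Proposition~2.1]{benoist}.

\begin{proposition}
  \label{prop:milnor}
  Let $K$ be a field, $a \in K^\times$ and $m \geq 0$.
  Then $a$ is a sum of $2^m$ squares if and only if $\omega^m \cdot (a) = 0$ in $H^{m+1}(K)$.
  In particular, $-1$ is a sum of $2^m$ squares if and only if $\omega^{m+1} = 0$.
\end{proposition}

We also use the following standard results.

\begin{description}
  \item[Proper base change.]
    If $Y$ is proper over a Henselian local ring and $Y_0$ is its special fiber, the restriction $H^*(Y) \to H^*(Y_0)$ is bijective \cite[XII, Corollaire~5.5]{sga4}.
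    The ring need not be Noetherian.
  \item[Affine vanishing.]
    Let $k$ be a field with $\cd_2(k(\sqrt{-1})) \leq \delta$.
    Let $U$ be an affine $k$-scheme of finite type and of dimension at most $d$, all of whose residue fields are nonreal.
    Then $H^j(U) = 0$ for $j > d+\delta$.
    This combines \cite[XIV, Corollaire~3.2]{sga4} with \cite[Corollary~7.21]{scheiderer}.
  \item[Purity for regular local rings.]
    Let $A$ be a regular local ring containing $\Q$.
    A class in $H^j(\Frac A)$ whose residues at all primes of height one vanish comes from $H^j(A)$ \cite[Theorem~C]{panin}.
\end{description}

\section{The Gysin ideal}
\label{sn:gysin}

In this section, we attach an ideal $J(Y/B) \subseteq H^*(Y)$ to every closed subscheme $Y$ of a projective space over a ring $B$.
Its elements vanish at all points of $Y$ (Subsection~\ref{ssn:gysin-facts}).
When $B$ is Henselian, membership can be tested on the special fiber (Subsection~\ref{ssn:gysin-lifting}).
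When $B$ is a field and $Y$ has no real points, the ideal contains all classes of large enough degree (Subsection~\ref{ssn:gysin-generic}).

\subsection{General facts about the Gysin ideal}
\label{ssn:gysin-facts}

Let $B$ be a ring and $Y \subseteq \Proj^N_B$ be a closed subscheme.
Let $\ell$ be a linear form with coefficients in $B$, and let $i : Y_\ell \to Y$ be the inclusion of its zero scheme.
We allow $\ell$ to vanish on components of $Y$.

The form $\ell$ trivializes $\mathcal O(1)$ outside $Y_\ell$, so it defines an element of $H^1_{Y_\ell}(Y,\mathbb G_m)$.
The Kummer sequence turns this into a class
\[
  c_\ell \in H^2_{Y_\ell}(Y,\Z/2\Z) = \mathrm{Hom}\big(i_*\Z/2\Z,\ \Z/2\Z[2]\big),
\]
where morphisms are taken in the derived category of étale sheaves of $\Z/2\Z$-modules on $Y$.
This is the usual cycle class when $Y_\ell$ is a Cartier divisor \cite[Cycle, §2.1]{sga45}.
Taking cohomology, we get the \emph{Gysin map}
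\[
  \gamma_\ell : H^{j-2}(Y_\ell) \longrightarrow H^j_{Y_\ell}(Y) \longrightarrow H^j(Y).
\]
It is $H^*(Y)$-linear.
It commutes with arbitrary pullbacks, because both $i_*$ and $c_\ell$ do.

\begin{definition}
  \label{def:gysin}
  The \emph{Gysin ideal} $J(Y/B)$ is the subgroup of $H^*(Y)$ generated by the classes $\tr(\gamma_\ell(\xi))$, where $B'$ is a finite étale $B$-algebra, $\ell$ is a linear form over $B'$, the class $\xi$ lies in $H^*((Y_{B'})_\ell)$, and $\tr$ is the transfer along $Y_{B'} \to Y$.
\end{definition}

It is an ideal because $\tr$ and $\gamma_\ell$ are $H^*(Y)$-linear.

\begin{lemma}
  \label{lem:formal}
  Let $Y \subseteq \Proj^N_B$ be a closed subscheme.
  \begin{enumerate}[label=(\roman*)]
    \item
      If $B'$ is a finite étale $B$-algebra, the transfer maps $J(Y_{B'}/B')$ into $J(Y/B)$.
    \item
      If $C$ is a $B$-algebra and $Z$ is a closed subscheme of $Y_C$, the pullback along $Z \to Y$ maps $J(Y/B)$ into $J(Z/C)$.
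    \item
      If $K$ is a field, every morphism $\Spec K \to Y$ pulls $J(Y/B)$ back to zero.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Point (i) is the transitivity of transfers.
  For (ii), the generator attached to $(B',\ell,\xi)$ pulls back to the generator attached to $B' \otimes_B C$ and to the images of $\ell$ and $\xi$.

  For (iii), view $\Spec K$ as a rational point $Z$ of $Y_K$.
  By (ii), it is enough to see that $J(Z/K) = 0$.
  Let $K'/K$ be a finite field extension and $\ell$ be a linear form over $K'$.
  If $\ell$ does not vanish at the point $Z_{K'}$, the source of $\gamma_\ell$ is zero.
  If it does, then $c_\ell$ comes from $H^1(K',\mathbb G_m) = 0$.
  So $\gamma_\ell = 0$ in both cases.
\end{proof}

\subsection{Lifting from the special fiber}
\label{ssn:gysin-lifting}

\begin{proposition}
  \label{prop:lifting}
  Let $A$ be a Henselian local ring with residue field $k$, and let $Y \subseteq \Proj^N_A$ be a closed subscheme.
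  If the restriction of $\alpha \in H^*(Y)$ to $Y_k$ lies in $J(Y_k/k)$, then $\alpha$ lies in $J(Y/A)$.
\end{proposition}

\begin{proof}
  By proper base change, the restriction $H^*(Y) \to H^*(Y_k)$ is injective.
  It therefore suffices to lift each generator $\tr(\gamma_{\ell_0}(\xi_0))$ of $J(Y_k/k)$ to an element of $J(Y/A)$.

  Here $\ell_0$ is a linear form over a finite étale $k$-algebra $k'$.
  As $A$ is Henselian, there is a finite étale $A$-algebra $A'$ with $A' \otimes_A k = k'$.
  Lift $\ell_0$ to a linear form $\ell$ over $A'$.
  The scheme $(Y_{A'})_\ell$ is proper over $A$, with special fiber $(Y_{k'})_{\ell_0}$.
  By proper base change again, $\xi_0$ is the restriction of a class $\xi \in H^*((Y_{A'})_\ell)$.
  Since transfers and Gysin maps commute with pullback, $\tr(\gamma_\ell(\xi))$ is the required lift.
\end{proof}

\subsection{General hyperplane sections}
\label{ssn:gysin-generic}

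The next lemma is well known, and underlies the weak Lefschetz theorem for general hyperplane sections of singular varieties.
We include the argument.

\begin{lemma}
  \label{lem:generic-purity}
  Let $k$ be a field and $Y \subseteq \Proj^N_k$ be a closed subscheme.
  There is a linear form $\ell$ over $k$ such that, for all $j$, the following sequence is exact:
  \[
    H^{j-2}(Y_\ell) \overset{\gamma_\ell}{\longrightarrow} H^j(Y) \longrightarrow H^j(Y \setminus Y_\ell).
  \]
\end{lemma}

\begin{proof}
  Let $V \simeq \mathbb A^{N+1}_k$ be the space of linear forms.
  Let $I : \mathcal H \to Y \times V$ be the closed subscheme of pairs $(y,\ell)$ with $\ell(y) = 0$, and let $u$ be the inclusion of its complement.
  Over $Y$, the scheme $\mathcal H$ is a subbundle of corank one of the trivial vector bundle $Y \times V$.
  By purity for smooth pairs \cite[XVI, §3]{sga4}, its cycle class is an isomorphism
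  \begin{equation}
    \label{eqn:purity}
    \Z/2\Z \overset{\sim}{\longrightarrow} RI^!\,\Z/2\Z[2].
  \end{equation}

  By Deligne's generic base change theorem \cite[Th.~finitude, Théorème~1.9]{sga45}, there is a dense open subset $V^\circ \subseteq V$ over which the formation of $Ru_*\Z/2\Z$ commutes with every base change.
  The same then holds for $RI^!\Z/2\Z$, because of the distinguished triangle $I_*RI^!\Z/2\Z \to \Z/2\Z \to Ru_*\Z/2\Z$.

  As $k$ is infinite, we may choose $\ell \in V^\circ(k)$.
  Restricting \eqref{eqn:purity} to the fiber over $\ell$ shows that $c_\ell$ induces isomorphisms $H^{j-2}(Y_\ell) \simeq H^j_{Y_\ell}(Y)$.
  We conclude with the long exact sequence of cohomology with supports.
\end{proof}

\begin{corollary}
  \label{cor:large-degree}
  Let $k$ be a field with $\cd_2(k(\sqrt{-1})) \leq \delta$.
  Let $Y \subseteq \Proj^N_k$ be a closed subscheme of dimension at most $d$, all of whose residue fields are nonreal.
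  Then $H^j(Y) \subseteq J(Y/k)$ for all $j > d+\delta$.
\end{corollary}

\begin{proof}
  Take $\ell$ as in Lemma~\ref{lem:generic-purity}.
  The scheme $Y \setminus Y_\ell$ is affine, so $H^j(Y \setminus Y_\ell) = 0$ by affine vanishing.
  Hence $\gamma_\ell$ is surjective onto $H^j(Y)$.
\end{proof}

\begin{corollary}
  \label{cor:real-closure}
  Let $Y \subseteq \Proj^N_k$ be a closed subscheme of dimension at most $d$ over a field $k$, all of whose residue fields are nonreal.
  Every real closure $R$ of $k$ contains a finite extension $k'$ of $k$ such that $\omega^{d+1} \in J(Y_{k'}/k')$.
\end{corollary}

\begin{proof}
  The field $R(\sqrt{-1})$ is algebraically closed.
  By the proof of Corollary~\ref{cor:large-degree} with $\delta = 0$, we have $\omega^{d+1} = \gamma_\ell(\xi)$ in $H^{d+1}(Y_R)$, for some linear form $\ell$ over $R$ and some class $\xi$.
  Now $R$ is the filtered union of its subfields which are finite over $k$, and étale cohomology commutes with the corresponding limits of schemes.
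  So $\ell$ and $\xi$ are defined, and the equality holds, over one of these subfields.
\end{proof}

\section{Levels and Pythagoras numbers}
\label{sn:main}

This section is devoted to Theorem~\ref{thm:main}, which is stated in Subsection~\ref{ssn:statement}.
In Subsection~\ref{ssn:nu}, we use the Gysin ideal to define a function $\nu_K$ which controls sums of squares in a field $K$.
We estimate it for the base fields in Subsection~\ref{ssn:base} and follow it along a tower in Subsection~\ref{ssn:steps}.
Regular local rings are treated in Subsection~\ref{ssn:regular}, and the proofs are completed in Subsection~\ref{ssn:conclusion}.

\subsection{Notation and main theorem}
\label{ssn:statement}

\begin{definition}
  \label{def:tower}
  A \emph{tower} from a field $k$ to a field $K$ is a finite sequence of fields $k = k_0, k_1, \dots, k_t = K$ in which each step is of one of the following types:
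  \begin{enumerate}[label=(\Alph*)]
    \item
      $k_{i+1}$ is an extension of $k_i$ of finite transcendence degree $r$.
      The step has weight $r$.
    \item
      $k_{i+1}$ is the fraction field of a Noetherian Henselian local domain of dimension $n \geq 1$ with residue field $k_i$.
      The step has weight $n-1$.
    \item
      $k_{i+1}$ is the fraction field of a Henselian valuation ring, of any rank, with residue field $k_i$.
      The step has weight $0$.
  \end{enumerate}
  The \emph{weight} of the tower is the sum of the weights of its steps.
\end{definition}

\begin{theorem}
  \label{thm:main}
  Consider a tower of weight $w$ from a field $k$ of characteristic zero to a field $K$.
  Assume that we are in one of the following cases, and define $m$ accordingly:
  \begin{itemize}
    \item
      $k$ is algebraic over $\Q$, $w \geq 2$, and $m = w+1$;
    \item
      $\cd_2(k(\sqrt{-1})) \leq \delta$, and $m = w+\delta$.
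  \end{itemize}
  Then:
  \begin{enumerate}[label=(\roman*)]
    \item
      If $K$ is nonreal, then $s(K) \leq 2^m$.
    \item
      If $K$ is real, then $p(K) \leq 2^{m+1}-1$.
    \item
      If the last step is of type \textup{(B)}, given by a regular ring of dimension at least $2$ with real residue field, then $p(K) \leq 2^m$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  Two parts of this statement were already known.
  In the second case, a step of type (B) given by an excellent ring, followed by a step of type (A), is the setting of the main theorem of \cite{benoist}.
  In the first case, point (i) for a single step of type (A) follows from \cite{ctj,jannsen}.
\end{remark}

\subsection{Subvarieties of the quadrics without real points}
\label{ssn:nu}

For a ring $B$, let $Q_{N,B} \subseteq \Proj^N_B$ be the quadric $z_0^2 + \dots + z_N^2 = 0$.
All of its residue fields are nonreal.

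\begin{definition}
  \label{def:nu}
  Let $K$ be a field and $d \geq 0$.
  We denote by $\nu_K(d)$ the least integer $e \geq 1$ such that $\omega^e \in J(Y/K)$ for all $N$ and all closed subschemes $Y \subseteq Q_{N,K}$ of dimension at most $d$.
  If there is no such integer, we set $\nu_K(d) = \infty$.
\end{definition}

The function $\nu_K$ is nondecreasing.
Since $J(Y/K)$ is an ideal, the defining property holds for every $e \geq \nu_K(d)$.

\begin{lemma}
  \label{lem:nu-squares}
  Let $K$ be a field and let $e \geq \nu_K(0)$ be an integer.
  \begin{enumerate}[label=(\roman*)]
    \item
      If $L$ is a nonreal finite extension of $K$, then $\omega^e = 0$ in $H^e(L)$, and $s(L) \leq 2^{e-1}$.
    \item
      If $K$ is real, then $p(K) \leq 2^e - 1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i)
  A representation of $-1$ as a sum of $N$ squares in $L$ is an $L$-point of $Q_{N,K}$.
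  Its image is a closed point $Y$, so $\omega^e \in J(Y/K)$.
  By Lemma~\ref{lem:formal}(iii), we have $\omega^e = 0$ in $H^e(L)$.
  The bound on the level follows from Proposition~\ref{prop:milnor}.

  (ii)
  This deduction is classical.
  Let $a \in K^\times$ be a sum of squares and put $q = 2^{e-1}$.
  The field $K(\sqrt{-a})$ is a nonreal quadratic extension of $K$.
  By (i), we can write $-1 = \sum_{i=1}^q (u_i + v_i\sqrt{-a})^2$ with $u_i, v_i \in K$.
  Setting $U = \sum u_i^2$ and $V = \sum v_i^2$, we get $\sum u_iv_i = 0$ and $aV = 1+U$.
  As $K$ is real, $V$ is nonzero.
  Since $q$ is a power of $2$, Pfister's product formula \cite[Chapter~XI]{lam} expresses $UV$ as $(\sum u_iv_i)^2$ plus a sum of $q-1$ squares.
  Hence $aV^2 = V + UV$ is a sum of $2q-1$ squares.
\end{proof}

\subsection{The base fields}
\label{ssn:base}

\begin{proposition}
  \label{prop:base-cd}
  If $\cd_2(k(\sqrt{-1})) \leq \delta$, then $\nu_k(d) \leq d + \delta + 1$ for all $d \geq 0$.
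\end{proposition}

\begin{proof}
  Apply Corollary~\ref{cor:large-degree}.
\end{proof}

For $k = \Q$, this gives $d+3$.
We improve it by one.

\begin{proposition}
  \label{prop:base-Q}
  We have $\nu_\Q(d) \leq d+2$ for all $d \geq 1$.
\end{proposition}

\begin{proof}
  Let $Y \subseteq Q_{N,\Q}$ be a closed subscheme of dimension at most $d$.
  By Corollary~\ref{cor:real-closure}, there is a number field $k'$, with at least one real place, such that $\omega^{d+1} \in J(Y_{k'}/k')$.

  By weak approximation, there is an element $a \in k'^\times$ which is negative at exactly one real place.
  Its norm is then $-b$ for a positive rational number $b$.
  Since $J(Y_{k'}/k')$ is an ideal, Lemma~\ref{lem:formal}(i) shows that $J(Y/\Q)$ contains
  \[
    \tr\big(\omega^{d+1} \cdot (a)\big)
    =
    \omega^{d+1} \cdot (-b)
    =
    \omega^{d+2} + \omega^{d+1} \cdot (b).
  \]
  By Lagrange's theorem, $b$ is a sum of four squares in $\Q$, so $\omega^2 \cdot (b) = 0$ in $H^3(\Q)$ by Proposition~\ref{prop:milnor}.
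  As $d \geq 1$, the last term vanishes, and $\omega^{d+2} \in J(Y/\Q)$.
\end{proof}

\subsection{The steps of a tower}
\label{ssn:steps}

We first recall how dimensions behave under specialization.

\begin{lemma}
  \label{lem:dimension}
  Let $A$ be a local domain with fraction field $K$ and residue field $k$.
  Let $Y \subseteq \Proj^N_K$ be a closed subscheme of dimension at most $d$, and let $\mathcal Y$ be its scheme-theoretic closure in $\Proj^N_A$.
  \begin{enumerate}[label=(\roman*)]
    \item
      If $A$ is Noetherian of dimension $n \geq 1$, then $\dim \mathcal Y_k \leq d+n-1$.
    \item
      If $A$ is a valuation ring, then $\dim \mathcal Y_k \leq d$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The space $\mathcal Y$ is the union of the closures of the irreducible components of $Y$.
  We may thus assume that $Y$ and $\mathcal Y$ are integral.

  In case (i), the dimension inequality \cite[Theorem~15.5]{matsumura} gives $\dim \mathcal Y \leq n+d$.
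  Since $n \geq 1$, the special fiber is a proper closed subset of the irreducible space $\mathcal Y$, so its dimension is smaller.

  In case (ii), consider $d+1$ functions on a nonempty affine open subset of $\mathcal Y$.
  They satisfy a nonzero polynomial relation over $K$.
  Dividing by a coefficient of least valuation, we obtain a relation over $A$ whose reduction is nonzero.
  Hence the residue fields of $\mathcal Y_k$ have transcendence degree at most $d$ over $k$.
\end{proof}

\begin{proposition}
  \label{prop:tower}
  If there is a tower of weight $w$ from $k$ to $K$, then $\nu_K(d) \leq \nu_k(d+w)$ for all $d \geq 0$.
\end{proposition}

\begin{proof}
  By induction, we may assume that the tower has a single step.
  We may also assume that $e \coloneqq \nu_k(d+w)$ is finite.
  Let $Y \subseteq Q_{N,K}$ be a closed subscheme of dimension at most $d$.
  We must show that $\omega^e \in J(Y/K)$.
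  \begin{description}
    \item[Type (A).]
      Let $Y'$ be the scheme-theoretic image of $Y$ in $Q_{N,k}$.
      Each generic point of $Y'$ is the image of a generic point of $Y$, whose residue field has transcendence degree at most $d+w$ over $k$.
      Thus $\dim Y' \leq d+w$, and $\omega^e \in J(Y'/k)$.
      As $Y$ is a closed subscheme of $Y'_K$, Lemma~\ref{lem:formal}(ii) gives $\omega^e \in J(Y/K)$.
    \item[Types (B) and (C).]
      Let $A$ be the Henselian domain defining the step, and let $\mathcal Y$ be the scheme-theoretic closure of $Y$ in $\Proj^N_A$.
      It is contained in $Q_{N,A}$, and $\mathcal Y_K = Y$.
      Its special fiber is a closed subscheme of $Q_{N,k}$, of dimension at most $d+w$ by Lemma~\ref{lem:dimension}.
      Therefore $\omega^e \in J(\mathcal Y_k/k)$.
      Proposition~\ref{prop:lifting} gives $\omega^e \in J(\mathcal Y/A)$, and Lemma~\ref{lem:formal}(ii) gives $\omega^e \in J(Y/K)$.
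      \qedhere
  \end{description}
\end{proof}

\begin{remark}
  A variety without real points can have a singular model whose special fiber has real points.
  Taking closures inside $Q_{N,A}$ rules this out, which is why no resolution of singularities is needed.
\end{remark}

\subsection{Regular local rings}
\label{ssn:regular}

For the fraction field of a regular ring, one gains a factor of about $2$ over Lemma~\ref{lem:nu-squares}(ii) by taking residues along divisors.
We follow Benoist's proof of \eqref{eqn:benoist}, changing the last step so that it does not involve cohomological dimension.

\begin{proposition}
  \label{prop:regular}
  Let $A$ be a regular Henselian local ring of dimension $n \geq 2$, with fraction field $K$ and real residue field $\kappa$.
  If $e \geq \nu_\kappa(n-2)$ is an integer, then $p(K) \leq 2^e$.
\end{proposition}

\begin{proof}
  Let $f \in K^\times$ be a sum of squares.
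  By Proposition~\ref{prop:milnor}, we must show that the class $\alpha \coloneqq \omega^e \cdot (f) \in H^{e+1}(K)$ is zero.

  Let $\p$ be a prime of height one, with valuation $v$ and residue field $L = \Frac(A/\p)$.
  The residue of $\alpha$ at $\p$ is $v(f)\,\omega^e \in H^e(L)$.
  If $L$ is real, the leading terms in a sum of squares cannot cancel, so $v(f)$ is even and the residue vanishes.
  Assume that $L$ is nonreal.
  The ring $A/\p$ is a Noetherian Henselian local domain of dimension $n-1 \geq 1$ with residue field $\kappa$.
  By Proposition~\ref{prop:tower}, we have $\nu_L(0) \leq \nu_\kappa(n-2) \leq e$.
  So $\omega^e = 0$ in $H^e(L)$ by Lemma~\ref{lem:nu-squares}(i), and the residue vanishes again.
  By purity, $\alpha$ comes from a class $\beta \in H^{e+1}(A)$.

  By Cohen's structure theorem, the completion of $A$ is $\kappa[[x_1,\dots,x_n]]$.
  This embeds $K$ into the iterated Laurent series field $K' \coloneqq \kappa((x_1))\cdots((x_n))$.
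  Both $A$ and its completion are Henselian with residue field $\kappa$, so both have cohomology $H^*(\kappa)$.
  The map $H^*(A) \to H^*(K')$ is thereby identified with the restriction $H^*(\kappa) \to H^*(K')$.
  The latter is injective, because the absolute Galois group of $\kappa$ is a retract of that of $K'$.

  Since $\kappa$ is real, the leading monomial of $f$ in $K'$ has even exponents, and its coefficient $c$ is a sum of squares in $\kappa$.
  By Hensel's lemma, $f/c$ is a square in $K'$.
  The image of $\beta$ in $H^{e+1}(K')$ is therefore $\omega^e \cdot (c)$.
  As $\nu_\kappa(0) \leq e$, Lemma~\ref{lem:nu-squares}(ii) shows that $c$ is a sum of $2^e$ squares, so this image is zero.
  Hence $\beta = 0$, and $\alpha = 0$.
\end{proof}

\subsection{Proof of the main theorems}
\label{ssn:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  In the first case, the extension $k/\Q$ is a step of weight $0$.
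  Propositions~\ref{prop:base-Q} and~\ref{prop:tower} then give $\nu_k(d) \leq d+2$ for $d \geq 1$.
  In the second case, Proposition~\ref{prop:base-cd} gives $\nu_k(d) \leq d+\delta+1$ for $d \geq 0$.
  In both cases, we find
  \[
    \nu_k(w) \leq m+1,
    \qquad\text{and}\qquad
    \nu_k(w-1) \leq m \quad\text{if } w \geq 1.
  \]

  By Proposition~\ref{prop:tower}, we have $\nu_K(0) \leq \nu_k(w) \leq m+1$.
  Points (i) and (ii) follow from Lemma~\ref{lem:nu-squares}.

  For (iii), let $n$ and $\kappa$ be the dimension and the residue field of the regular ring.
  Removing the last step leaves a tower of weight $w-(n-1)$ from $k$ to $\kappa$.
  Hence $\nu_\kappa(n-2) \leq \nu_k(w-1) \leq m$, and Proposition~\ref{prop:regular} applies with $e = m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
  The ring $k[[x_1,\dots,x_n]]$ defines a step of weight $w = n-1 \geq 2$, so that $m = n$.
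  A finite extension is a further step of weight $0$, and the bound on levels is Theorem~\ref{thm:main}(i).
  If $k$ is real, the bound on the Pythagoras number is Theorem~\ref{thm:main}(iii).
  Otherwise, $-1$ is a sum of four squares in $k$ by the Hasse--Minkowski theorem.
  The identity $f = \big(\frac{f+1}2\big)^2 - \big(\frac{f-1}2\big)^2$ then writes every element as a sum of five squares.
\end{proof}

The bounds \eqref{eqn:examples} follow in the same way from Theorem~\ref{thm:main}(iii), since each of the variables $t_1,\dots,t_r$ contributes a step of weight $0$.

\begin{remark}
  More generally, let $A$ be a regular Henselian local ring of dimension $n \geq 2$ whose residue field is real, of transcendence degree $r$ over $\Q$.
  If $n+r \geq 3$, Theorem~\ref{thm:main}(iii) gives $p(\Frac A) \leq 2^{n+r}$.
  This covers the algebraic power series over $\Q$, as well as the convergent power series with rational coefficients.
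\end{remark}

\section{General base fields}
\label{sn:general}

In this section, we extend Proposition~\ref{prop:base-Q} to other real fields.
Its proof used two facts: positive rational numbers are sums of boundedly many squares, and the signs of an element of a number field can be prescribed.
The second fact is a statement about the stability index, which we now recall.

For a field $k$, let $X_k$ be its space of orderings.
It is compact and totally disconnected, and has a basis of clopen sets
\[
  \{P \in X_k \mid a_1, \dots, a_j \text{ are positive for } P\},
  \qquad a_1,\dots,a_j \in k^\times.
\]
Given $\sigma \geq 1$, the field $k$ is \emph{$\sigma$-stable} if each of these sets can be described with $j = \sigma$.
Number fields are $1$-stable.

Let $W(k)$ be the Witt ring of $k$ and $I^j(k)$ be the $j$-th power of its fundamental ideal.
For a finite extension $k'/k$, let $\Tr : W(k') \to W(k)$ be the transfer induced by the trace.
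We use three facts from the theory of quadratic forms.
\begin{itemize}
  \item
    The signature of $\Tr(\varphi)$ at $P \in X_k$ is the sum of the signatures of $\varphi$ at the extensions of $P$ to $k'$.
    This is Knebusch's trace formula \cite[Chapter~3]{scharlau}.
  \item
    If $k$ is real and $p(k) \leq 2^r$, then every element of $W(k)$ whose signatures all vanish is killed by $2^r$ \cite[VIII.3.2 and XI.5.6]{lam}.
  \item
    There are additive maps $e_j : I^j(k) \to H^j(k)$ sending $\langle 1,-a_1\rangle \otimes \dots \otimes \langle 1,-a_j\rangle$ to $(a_1)\cdots(a_j)$ \cite{ovv}.
    We have $\Tr(I^j(k')) \subseteq I^j(k)$ and $e_j \circ \Tr = \tr \circ\, e_j$ \cite[§§21 and 40]{ekm}.
\end{itemize}

\begin{theorem}
  \label{thm:general}
  Let $k$ be a real field with $p(k) \leq 2^r$, all of whose finite extensions are $\sigma$-stable.
  Then, for all $d \geq 0$,
  \[
    \nu_k(d) \leq \max(d+1, r) + \sigma.
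  \]
\end{theorem}

\begin{proof}
  Put $e = \max(d+1,r)$, and let $Y \subseteq Q_{N,k}$ be a closed subscheme of dimension at most $d$.

  Let $k'/k$ be a finite extension and $C \subseteq X_{k'}$ be clopen.
  Then $C$ is a finite disjoint union of basic sets, each described by $\sigma$ elements $a_1,\dots,a_\sigma$.
  Adding up the corresponding forms $\langle 1,a_1\rangle \otimes \dots \otimes \langle 1,a_\sigma\rangle$, we obtain $\varphi_C \in I^\sigma(k')$ with signature $2^\sigma$ on $C$ and $0$ elsewhere.
  By the trace formula, the signature of $\Tr(\varphi_C)$ at $P$ is $2^\sigma$ times the number of extensions of $P$ which lie in $C$.
  In particular, this number is a locally constant function of $P$.

  Let $P \in X_k$.
  By Corollary~\ref{cor:real-closure}, there is a finite extension $k'/k$ to which $P$ extends and such that $\omega^e \in J(Y_{k'}/k')$.
  Choose a clopen subset of $X_{k'}$ containing exactly one of the finitely many extensions of $P$.
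  It contains exactly one extension of each ordering in a clopen neighborhood of $P$.
  Finitely many of these neighborhoods cover $X_k$.
  We make them disjoint, and intersect the chosen subsets with their preimages.
  This yields finite extensions $k_1,\dots,k_t$ of $k$ and clopen sets $C_i \subseteq X_{k_i}$ such that $\omega^e \in J(Y_{k_i}/k_i)$ for each $i$, and such that every ordering of $k$ has exactly one extension in $C_1 \sqcup \dots \sqcup C_t$.

  All the signatures of $\sum_i \Tr(\varphi_{C_i}) - 2^\sigma$ then vanish.
  As $e \geq r$, we get
  \[
    2^{e+\sigma} = \sum_i \Tr(2^e \varphi_{C_i})
    \qquad\text{in } I^{e+\sigma}(k).
  \]
  We apply $e_{e+\sigma}$, noting that $2 = \langle 1,1 \rangle$ has invariant $\omega$:
  \[
    \omega^{e+\sigma} = \sum_i \tr\big(\omega^e \cdot e_\sigma(\varphi_{C_i})\big)
    \qquad\text{in } H^{e+\sigma}(k).
  \]
  After pulling back to $Y$, each term on the right lies in $J(Y/k)$ by Lemma~\ref{lem:formal}(i).
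\end{proof}

\begin{corollary}
  \label{cor:general}
  Let $k$ be as in Theorem~\ref{thm:general}, and let $\kappa$ be a real field reached from $k$ by a tower of weight $w$.
  Then, for all $n \geq 2$,
  \[
    p\big(\kappa((x_1,\dots,x_n))\big) \leq 2^{\sigma} \cdot \max\big(2^{n+w-1},\, 2^r\big).
  \]
\end{corollary}

\begin{proof}
  By Proposition~\ref{prop:tower} and Theorem~\ref{thm:general}, we have $\nu_\kappa(n-2) \leq \max(n+w-1,r) + \sigma$.
  Now apply Proposition~\ref{prop:regular}.
\end{proof}

For a real number field, we may take $\sigma = 1$, $r = 2$ and $w = 0$, which gives back the bound $2^n$.

Our arguments do not reach Hu's conjecture in its exact form, for two reasons.
First, Proposition~\ref{prop:milnor} only locates a Pythagoras number between consecutive powers of $2$.
Second, membership in the Gysin ideal is a stronger condition than vanishing at the generic points.
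A bound on the levels of function fields over $k$ therefore passes to power series only when it can be upgraded to a bound on $\nu_k$.

\end{document}
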